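# Positive standing waves of the logarithmic Choquard equation with a power term of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar logarithmic Choquard equation with a focusing term $\nu|\psi|^{p-1}\psi$. Liu, Sun and Zhang treated ground states for small $\nu$, with orbital stability for $2\le p<3$. We remove the smallness assumption. For $1<p\le3$ and every $\nu\ge0$, every positive standing wave is orbitally stable and is determined by its mass. For $2\le p\le3$, every frequency $\omega\ge0$ has exactly one positive solution, and it is nondegenerate with Morse index one. Both ranges of $p$ are optimal. For $p>3$ the positive solutions form a single curve, which is stable where the mass has positive derivative and unstable where it has negative derivative.

## 1. Introduction

Let $p>1$, $\nu\ge0$ and $V_\psi=\ln|\cdot|*|\psi|^2$. Consider
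$$i\partial_t\psi=-\Delta\psi+V_\psi\psi-\nu|\psi|^{p-1}\psi\qquad\text{in }\mathbb R^2. \tag{1.1}$$
A standing wave $e^{i\omega t}u$ with $u>0$ and $\omega\in\mathbb R$ solves
$$-\Delta u+\omega u+V_uu=\nu u^p. \tag{1.2}$$
The energy space $X$ consists of the real functions with
$$\|u\|^2:=\int|\nabla u|^2+\big(1+\ln(1+|x|)\big)|u|^2<\infty .$$
We write $X_{\mathbb C}$ for its complexification and $(\cdot,\cdot)$ for the $L^2$ product. Put
$$M=\int|u|^2,\quad K=\int|\nabla u|^2,\quad N=\int|u|^{p+1},\quad D=\int V_u|u|^2,$$
$$E=\frac K2+\frac D4-\frac{\nu N}{p+1},\qquad S=E+\frac\omega2M .$$

A *positive solution* is a positive solution of (1.2) in $X$. Such solutions are radial about a point [CW]. We always centre them at the origin, so uniqueness is meant up to translation. The linearized operator is
$$L\phi=-\Delta\phi+(\omega+V_u-p\nu u^{p-1})\phi+2u\,\big(\ln|\cdot|*(u\phi)\big).$$
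We call $u$ *nondegenerate* if $\ker L=\operatorname{span}\{\partial_1u,\partial_2u\}$. Its *Morse index* is the number of negative eigenvalues of $L$.

### Previous results

For $\nu=0$ and $\omega>0$, uniqueness is due to Choquard, Stubbe and Vuffray [CSV] and to Cingolani and Weth [CW]. Nondegeneracy is due to Bonheure, Cingolani and Van Schaftingen [BCV].

For $\nu>0$, ground states (nonzero solutions of least action $S$) were constructed in [CW, DW]. Cingolani and Jeanjean [CJ] proved existence of minimizers of $E$ at fixed mass, and compactness of minimizing sequences, for $p<3$ and for $p=3$ below the critical mass. For $p>3$ and small mass they found a local minimizer and a mountain-pass solution. Such compactness leads to stability of a *set* of minimizers, as in [CL, SYZ]. It does not show that this set is one orbit, or that every positive solution belongs to it. For $p=3$ with an external logarithmic potential, minimizers are unique near the critical mass [GLL].

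To my knowledge, the best results on individual waves of (1.1) with $\nu>0$ are those of Liu, Sun and Zhang [LSZ]. For fixed $\omega>0$ and **sufficiently small** $\nu$, they obtain:

- uniqueness, nondegeneracy and Morse index one of the positive ground state, for $p>1$;
- its orbital stability, for $2\le p<3$.

### The notion of stability

The norm of $X$ is not translation invariant, so the distance to the orbit must be chosen with care. We use
$$d_u(z)=\inf_{\alpha\in\mathbb R,\ y\in\mathbb R^2}\|e^{-i\alpha}z(\cdot+y)-u\| ,$$
which dominates the usual $H^1$ distance to the orbit.

The energy estimate in [LSZ] is also for $d_u$. However, the definition of stability printed there uses $\inf_{\alpha,y}\|z-e^{i\alpha}u(\cdot-y)\|$. With that distance no positive standing wave is stable, because of Galilean boosts (Proposition 6.1). We therefore read their theorem with $d_u$. For radial data the two notions agree.

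A *solution* of (1.1) means a solution $\psi\in C(I;X_{\mathbb C})$, on an interval $I\ni0$, that conserves $M$ and $E$. Masaki [M] proved the following.

- For $p\ge2$, (1.1) is locally well posed in $X_{\mathbb C}$ with these conservation laws, and solutions continue while $K$ stays bounded.
- For $1<p<2$, it is globally well posed, with the same laws, for $H^1$ data with $\ln(1+|x|)\psi_0\in L^2$.

We call $u$ **stable** if there are $C,\delta>0$ such that every solution with $d_u(\psi(0))<\delta$ satisfies
$$\sup_{t\in I}d_u(\psi(t))\le C\,d_u(\psi(0)).$$
This is stronger than the $\varepsilon$–$\delta$ definition. It bounds $K$, so Masaki's solutions with such data are global.

We call $u$ **unstable** if, for some $\varepsilon>0$, there are radial data arbitrarily close to $u$ in $X_{\mathbb C}$ whose solutions reach $d_u\ge\varepsilon$.

### New results

Let $W$ be the positive radial $H^1$ solution of $-\Delta W+W=W^3$. Set $M_*=\|W\|_2^2/\nu$ if $p=3$ and $\nu>0$, and $M_*=\infty$ otherwise.

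**Theorem 1.** *Let $1<p\le3$ and $\nu\ge0$.*

*(a) Every positive solution, of any frequency $\omega\in\mathbb R$, is stable.*

*(b) For each $M\in(0,M_*)$ there is exactly one pair $(\omega,u)$ with $u$ a positive solution of mass $M$. There is none for $M\ge M_*$.*

In particular, the positive minimizers of [CJ] are unique, and they are all the positive solutions.

**Theorem 2.**

*(a) Let $2\le p\le3$. For all $\omega\ge0$ and all $\nu\ge0$, (1.2) has exactly one positive solution. It is nondegenerate and has Morse index one.*

*(b) For every $p>1$ and $\omega>0$, the same conclusion holds if $\nu\ge0$ is sufficiently small or sufficiently large.*

*(c) Suppose that $1<p<2$ and $\omega>0$ is small, or that $p>3$ and $\omega$ is large. Then (1.2) has at least three positive solutions for all $\nu$ in a nonempty open interval. Moreover, for some $\nu>0$, the positive solution of least action is either not unique or degenerate.*

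So the conclusion of the uniqueness theorem of [LSZ] cannot hold for all $\omega,\nu>0$ unless $2\le p\le3$.

**Theorem 3.** *Let $p>3$.*

*(a) For fixed $\nu>0$, the positive solutions of all frequencies form one continuous curve $(\omega_s,u_s)$, parametrized by $s=\nu N/M^2\in(0,\infty)$. The mass $M(s)$ is $C^1$ and tends to $0$ at both ends.*

*(b) The wave $u_s$ is stable if $M'(s)>0$ and unstable if $M'(s)<0$. The first case holds for small $s$, and the second for $s>s_p:=\frac{p+1}{2(p-1)(p-3)}$.*

*(c) For fixed $\omega>0$, the unique positive solution is stable for small $\nu$ and unstable for large $\nu$.*

Thus the range of $p$ in Theorem 1 is optimal. For $p>3$ we do not prove that $M'$ has only one zero, and we do not decide stability at its zeros.

### Method and credit

The main step is Proposition 3.2. It gives a lower bound for the Hessian, with an explicit rank-one correction, at every positive solution and for every $p>1$. We then show that all positive solutions are rescalings of the minimizers of a one-parameter family of coercive functionals.

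The Hessian bound uses a positive kernel acting on $(\phi/u)'$. This device appears in recent work of Fan, Li and Zhang [FLZ] on the Choquard equation with a Riesz kernel and no local term; see also [ChW]. For the same Riesz equation, Xia, Zhang and Zhang [XZZ] use monotone quotients and deduce uniqueness by a mountain pass between two local minima, as we do in Section 4. None of these papers covers (1.2).

The nonradial analysis follows [L, BCV]. Section 6 uses the methods of Weinstein [W2] and of Grillakis, Shatah and Strauss [GSS]; see also Ohta [O].

## 2. Preliminaries

### Quoted facts

**(F1)** [CW] The embedding $X\subset L^q$ is compact for $2\le q<\infty$. The form $\iint\ln|x-y|\,(f_1f_2)(x)(f_3f_4)(y)$ is bounded on $X^4$. Consequently $E$ is $C^2$ on $X_{\mathbb C}$.

**(F2)** [CW] Let $\omega>0$ and $\nu\ge0$. A nonzero nonnegative weak solution $u\in X$ of (1.2) is classical, positive, and radially strictly decreasing about some point. Moreover $V_u-M\ln|x|\to0$ at infinity.

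**(F3)** [W1] The sharp inequality $N\le C_pMK^{(p-1)/2}$ has a radial, exponentially decaying optimizer, and $C_3=2/\|W\|_2^2$.

**(F4)** [G, Theorem 3.2] Let $F$ be $C^1$ on a complete connected Hilbert manifold. Let $c$ be the infimum of $\max_\gamma F$ over paths $\gamma$ joining two given points, and suppose that $c$ exceeds the values of $F$ at both points. If $\max_{\gamma_n}F\to c$, then there are points $w_n$ with $F(w_n)\to c$, $F'(w_n)\to0$ and $\operatorname{dist}(w_n,\gamma_n)\to0$.

We also use two elementary facts. Translations and dilations act strongly continuously on $X$, and $C_c^\infty(\mathbb R^2\setminus\{0\})$ is dense in $X$.

### Scaling

Write $Q(\phi_1,\phi_2)=\langle L\phi_1,\phi_2\rangle$ and $Q(\phi)=Q(\phi,\phi)$. For $\ell>0$ put $\tilde\phi=\ell^2\phi(\ell\,\cdot)$. If $u$ solves (1.2), then $\tilde u$ solves (1.2) with
$$\tilde\omega=\ell^2(\omega+M\ln\ell),\qquad\tilde\nu=\ell^{4-2p}\nu,\qquad\tilde M=\ell^2M. \tag{2.1}$$
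The corresponding quadratic forms satisfy
$$\tilde Q(\tilde\phi)=\ell^4\big[Q(\phi)-2\ln\ell\,(u,\phi)^2\big]. \tag{2.2}$$
The number $s=\nu N/M^2$ is invariant.

Since $\tilde\omega>0$ for large $\ell$, (F2) holds for every $\omega\in\mathbb R$. A positive solution is smooth. Since $V_u\to\infty$, comparison and the radial equation show that $u,u',u'',u'''$ decay exponentially. This justifies the integrations by parts below.

### Identities

Fix a positive solution $u$. Write $V=V_u$ and $\Lambda u=u+x\cdot\nabla u$. The dilation $u_\ell=\ell u(\ell\,\cdot)$ preserves $M$, multiplies $K$ by $\ell^2$ and $N$ by $\ell^{p-1}$, and changes $D$ to $D-M^2\ln\ell$. Differentiating at $\ell=1$ and using $S'(u)=0$ gives
$$(u,\Lambda u)=0,\qquad(u^p,\Lambda u)=\tfrac{p-1}{p+1}N,\qquad(Vu,\Lambda u)=-\tfrac14M^2, \tag{2.3}$$
$$K=\tfrac14M^2+\tfrac{p-1}{p+1}\nu N. \tag{2.4}$$
The function $u_\ell$ solves
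$$-\Delta u_\ell+\ell^2(\omega+M\ln\ell+V_{u_\ell})u_\ell=\nu\ell^{3-p}u_\ell^p.$$
Differentiating at $\ell=1$ gives
$$L\Lambda u=-(2\omega+M+2V)u+(3-p)\nu u^p. \tag{2.5}$$
Also $Lu=2Vu-(p-1)\nu u^p$. Hence $\zeta=u+\Lambda u$ satisfies
$$L\zeta=-(2\omega+M)u-2(p-2)\nu u^p. \tag{2.6}$$

### Positivity implies coercivity

Define
$$Q_k(\phi)=Q(\phi)+k\frac\nu N(u^p,\phi)^2\quad(k\in\mathbb R),\qquad Q^-(\phi)=\int|\nabla\phi|^2+(\omega+V-\nu u^{p-1})\phi^2 .$$
The function $V-M\ln(1+|x|)$ is bounded, and the kernel $u(x)\ln|x-y|\,u(y)$ is square integrable. So each of these forms is the square of an equivalent Hilbert norm on $X$ plus an $L^2$-continuous form.

By the compactness in (F1), each has discrete spectrum on every closed subspace of $X$. If it is positive definite on such a subspace, then it is coercive there in the norm of $X$.

## 3. The Hessian at a positive solution

In this section $u$ is any positive solution, with $p>1$, $\nu\ge0$ and $\omega\in\mathbb R$. Let $B_r$ be the disc of radius $r$ about the origin, and put
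$$T=\{\phi\in X_{\rm rad}:(u,\phi)=0\}.$$

**Lemma 3.1.** *The function $\theta=-ru'/u$ satisfies $\theta'>0$ on $(0,\infty)$. In particular $u'<0$ there.*

*Proof.* We have $V'(r)=r^{-1}\int_{B_r}u^2>0$. The function
$$H=u'^2-(\omega+V)u^2+\tfrac{2\nu}{p+1}u^{p+1}$$
tends to $0$ at infinity, and $H'=-2u'^2/r-V'u^2<0$. So $H>0$. By (1.2),
$$\theta'=\frac r{u^2}\Big(H+\tfrac{p-1}{p+1}\nu u^{p+1}\Big)>0 .$$
Finally $\theta(0)=0$, so $\theta>0$ for $r>0$. ∎

**Proposition 3.2.** *Let $\kappa=\frac{(p-3)(p+1)}{p-1}$. Then*
$$Q_\kappa(\phi)=Q(\phi)+\kappa\frac\nu N(u^p,\phi)^2>0\qquad\text{for all }\phi\in T\setminus\{0\}.$$

*Proof.* **Step 1: rewriting the form.** Consider the probability measures
$$dm=u^2dx/M,\qquad dn=u^{p+1}dx/N.$$
Write $n(h)=\int h\,dn$ and $\mu_h(\rho)=\int_{B_\rho}u^2h$.

Let $\mathcal D$ be the set of $uh\in T$ with $h$ smooth and $h'\in C_c^\infty(0,\infty)$. It is dense in $T$: approximate by radial functions in $C_c^\infty(\mathbb R^2\setminus\{0\})$, then subtract multiples of $u$. Note that $\Lambda u=u(1-\theta)\in T$.

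Let $uh_1\in\mathcal D$ and $uh_2\in\mathcal D\cup\{\Lambda u\}$. By (1.2),
$$Q^-(uh_1,uh_2)=\int u^2\,\nabla h_1\cdot\nabla h_2 .$$
The radial derivative of $\ln|\cdot|*(u^2h_1)$ is $\mu_{h_1}(\rho)/\rho$, and $\mu_{h_2}$ vanishes at $0$ and $\infty$. Therefore
$$\iint\ln|x-y|\,(u^2h_1)(x)(u^2h_2)(y)\,dx\,dy=-\int_0^\infty\mu_{h_1}\mu_{h_2}\frac{d\rho}\rho .$$
Since $p-1-\kappa=4/(p-1)$, we obtain
$$Q_\kappa(uh_1,uh_2)=\int_0^\infty2\pi ru^2h_1'h_2'\,dr-R(h_1,h_2), \tag{3.1}$$
where
$$R(h_1,h_2)=(p-1)\nu N\big[n(h_1h_2)-n(h_1)n(h_2)\big]+\frac{4\nu N}{p-1}\,n(h_1)n(h_2)+2\int_0^\infty\mu_{h_1}\mu_{h_2}\frac{d\rho}\rho .$$

**Step 2: a nonnegative kernel.** Put $\chi_r=\mathbf 1_{B_r}-m(B_r)$ and $G(r,t)=R(\chi_r,\chi_t)$. The kernel $G$ is symmetric. It is nonnegative because

- $n(\chi_r\chi_t)-n(\chi_r)n(\chi_t)=n(B_r)(1-n(B_t))\ge0$ for $r\le t$;
- $n(\chi_r)=n(B_r)-m(B_r)\ge0$, since $dn/dm=Mu^{p-1}/N$ is radially decreasing;
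- $\mu_{\chi_r}(\rho)=M\big[m(B_{\min(r,\rho)})-m(B_r)m(B_\rho)\big]\ge0$.

With $g_i=-h_i'$ we have
$$h_i=\int_0^\infty g_i(r)\chi_r\,dr,$$
because both sides have the same radial derivative and zero $m$-mean. The integral converges absolutely also for $g_2=\theta'$, since
$$\int_0^\infty\theta'(r)|\chi_r(x)|\,dr\le\theta(|x|)+\int\theta\,dm=\theta(|x|)+1 .$$
As $u^2(\theta+1)$ decays exponentially, Fubini's theorem gives
$$R(h_1,h_2)=\iint G(r,t)g_1(r)g_2(t)\,dr\,dt. \tag{3.2}$$

**Step 3: a positive supersolution.** By (2.3), $\kappa\frac\nu N(u^p,\Lambda u)=(p-3)\nu$. This cancels the last term of (2.5). Hence
$$Q_\kappa(uh_1,\Lambda u)=-2\int Vu^2h_1=\int_0^\infty b\,g_1\,dr,\qquad b(r):=-2\int Vu^2\chi_r .$$
We have $b(r)>0$. Indeed $\int u^2\chi_r=0$, so $b(r)=2\int(V(r)-V)u^2\chi_r$. This integrand is positive almost everywhere, because $V$ is strictly increasing.

The function $g_1\in C_c^\infty(0,\infty)$ is arbitrary. So (3.1) and (3.2) give
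$$2\pi ru^2\theta'(r)-\int_0^\infty G(r,t)\theta'(t)\,dt=b(r)\qquad\text{for a.e. }r. \tag{3.3}$$

**Step 4: conclusion.** Let $\phi=uh\in\mathcal D$ and $g=-h'$. By Lemma 3.1,
$$2g(r)g(t)\le g(r)^2\frac{\theta'(t)}{\theta'(r)}+g(t)^2\frac{\theta'(r)}{\theta'(t)} .$$
Since $G$ is symmetric and nonnegative, (3.1)–(3.3) yield
$$Q_\kappa(\phi)\ge\int_0^\infty\frac{b}{\theta'}\,\big|(\phi/u)'\big|^2\,dr .$$
By density and Fatou's lemma, this holds for all $\phi\in T$. The right side vanishes only if $\phi$ is a multiple of $u$, and then $\phi=0$. ∎

**Lemma 3.3.** *On functions with zero angular mean, $Q\ge0$, with equality exactly on $\operatorname{span}\{\partial_1u,\partial_2u\}$. On $X$ we have $Q^-\ge0$, with equality exactly on $\mathbb Ru$.*

*Proof.* For test functions, $Q^-(\phi)=\int u^2|\nabla(\phi/u)|^2$. Density and Fatou's lemma give "$\ge$" on $X$. Together with $Q^-(u)=0$, this proves the second claim.

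For the first claim, use the expansion
$$\ln|x-y|=\ln r_>-\sum_{j\ge1}\frac1j\Big(\frac{r_<}{r_>}\Big)^j\cos j(\varphi-\varphi').$$
Here $r_<$ and $r_>$ are the smaller and larger of $r=|x|$ and $t=|y|$, and $\varphi,\varphi'$ are the polar angles. The angular modes are $Q$-orthogonal. On $f(r)\cos j\varphi$ and $f(r)\sin j\varphi$, the form $Q$ equals $\pi q_j(f)$, where
$$q_j(f)=\int_0^\infty\Big[f'^2+\Big(\frac{j^2}{r^2}+\omega+V-p\nu u^{p-1}\Big)f^2\Big]r\,dr-\iint k_j(r,t)f(r)f(t)\,dr\,dt,$$
$$k_j(r,t)=\frac{2\pi}j\Big(\frac{r_<}{r_>}\Big)^j\,rt\,u(r)u(t).$$
Since $L\partial_1u=0$, the positive function $f_0=-u'$ lies in the kernel of $q_1$. Hence, for $g\in C_c^\infty(0,\infty)$,
$$q_1(f_0g)=\int_0^\infty f_0^2g'^2\,r\,dr+\frac12\iint k_1(r,t)f_0(r)f_0(t)\big(g(r)-g(t)\big)^2dr\,dt .$$
By density and Fatou's lemma, $q_1\ge0$, with equality only on $\mathbb Rf_0$. For $j\ge2$ we have $0\le k_j\le k_1$, so
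$$q_j(f)\ge q_1(|f|)+(j^2-1)\int_0^\infty f^2\frac{dr}r>0\qquad(f\neq0).\qquad∎$$

## 4. One curve generates all positive solutions

Let $\Sigma=\{v\in X_{\rm rad}:M(v)=1\}$. For $s\ge0$ define
$$F_s(v)=\frac12K(v)+\frac14D(v)-\frac s{p+1}\ln N(v).$$
By rotation invariance, a nonnegative critical point of $F_s|_\Sigma$ is a weak solution of
$$-\Delta v+\lambda v+V_vv=\beta v^p,\qquad\beta=s/N(v), \tag{4.1}$$
for some $\lambda\in\mathbb R$. It is therefore a positive solution with $(\omega,\nu)=(\lambda,\beta)$. In Sections 4 and 5, the objects $L,Q,Q_k,T,\zeta$ refer to such a $v$.

**Lemma 4.1.** *The functional $F_s$ is bounded below on $\Sigma$. Suppose that $s_n\to s$, $v_n\in\Sigma$, $F_{s_n}(v_n)\le C$ and $(F_{s_n}|_\Sigma)'(v_n)\to0$. Then a subsequence of $(v_n)$ converges in $X$.*

*Proof.* For $v\in\Sigma$, Newton's theorem gives
$$V_v(x)=\int\ln\max(|x|,|y|)\,v(y)^2dy\ge\ln|x|\ge\ln(1+|x|)-|x|^{-1}.$$
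For $w\in X$, integration by parts in $r$ gives $\int w^2/|x|\le2\|w\|_2\|\nabla w\|_2$. Thus
$$\int V_vw^2\ge\int\ln(1+|x|)w^2-2\|w\|_2\|\nabla w\|_2. \tag{4.2}$$
Take $w=v$ and use (F3). It follows that $F_s$ is bounded below and has bounded sublevel sets, locally uniformly in $s$.

So, along a subsequence, $v_n\rightharpoonup v$ in $X$ and $v_n\to v$ in $L^2\cap L^{p+1}$. In particular $N(v_n)\to N(v)>0$. There are bounded numbers $\lambda_n$ with $F_{s_n}'(v_n)+\lambda_nv_n\to0$ in $X_{\rm rad}^*$. Testing with $w_n=v_n-v$ gives
$$\int|\nabla w_n|^2+\int V_{v_n}w_n^2+\int V_{v_n}vw_n\to0 .$$
Newton's formula gives $|V_{v_n}|\le C(1+\ln(1+|x|))$. Hence the last integral tends to $0$: use $L^2$ convergence on a large disc, and Cauchy–Schwarz with $v\in X$ outside it. Now (4.2) gives $\|w_n\|\to0$. ∎

**Proposition 4.2.** *For each $s\ge0$, the functional $F_s|_\Sigma$ has exactly one positive critical point $v_s$, and it is a global minimizer. The map $s\mapsto(v_s,\lambda(s))$ is $C^1$ from $[0,\infty)$ to $X\times\mathbb R$.*

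*Proof.* **Existence.** Lemma 4.1 and Ekeland's principle give a minimizer. Its modulus is also a minimizer, hence a positive critical point.

**Local minimality.** Let $v$ be any positive critical point. The Hessian of $F_s+\frac\lambda2M$ at $v$ is $Q_{p+1}$. Since $p+1>\kappa$, Proposition 3.2 shows that it is coercive on $T$. If $v+w\in\Sigma$, then $(v,w)=-\frac12\|w\|_2^2$. Taylor's formula therefore gives $c_v>0$ such that
$$F_s(v+w)\ge F_s(v)+c_v\|w\|^2\qquad\text{if }v+w\in\Sigma\text{ and }\|w\|\text{ is small}. \tag{4.3}$$

**Uniqueness.** Suppose that $v^0\ne v^1$ are positive critical points. Let $c$ be the minimax level over paths in $\Sigma$ joining them. By (4.3), $c>\max\{F_s(v^0),F_s(v^1)\}$.

Choose paths $\gamma_n$ with $\max_{\gamma_n}F_s\to c$. The map $v\mapsto|v|$ is continuous on $\Sigma$ and preserves $F_s$, so we may take $\gamma_n\ge0$. By (F4) and Lemma 4.1, there is a critical point $v^*$ at level $c$ with $\operatorname{dist}(v^*,\gamma_n)\to0$ along a subsequence. Then $v^*\ge0$, so (4.3) holds at $v^*$.

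Fix a small $\rho\in(0,\|v^*-v^0\|)$. For large $n$, the path $\gamma_n$ meets the sphere of radius $\rho$ about $v^*$. Hence $\max_{\gamma_n}F_s\ge c+c_{v^*}\rho^2$, a contradiction.

**Regularity.** Minimality, Lemma 4.1 and uniqueness show that $v_s$, and hence $\lambda(s)$, is continuous in $s$. The map
$$(v,\lambda)\mapsto\big(F_s'(v)+\lambda v,\ M(v)-1\big)\in X_{\rm rad}^*\times\mathbb R$$
has invertible derivative at $(v_s,\lambda(s))$, because $Q_{p+1}$ is coercive on $T$. The implicit function theorem completes the proof. ∎

Put $\beta(s)=s/N(v_s)$. Rescaling any positive solution to mass one by (2.1) gives the following classification.

**Corollary 4.3.** *The triples $(u,\omega,\nu)$, with $u$ a positive solution, correspond bijectively to the pairs $(s,M)\in[0,\infty)\times(0,\infty)$ through*
$$u=Mv_s(\sqrt M\,\cdot),\qquad\omega=M\big(\lambda(s)+\tfrac12\ln M\big),\qquad\nu=\beta(s)M^{2-p}. \tag{4.4}$$
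*Here $M$ is the mass of $u$ and $s=\nu N(u)/M^2$.*

Until the end of Section 5, a dot denotes $d/ds$, and
$$v=v_s,\qquad N=N(v_s),\qquad K=K(v_s)=\tfrac14+\tfrac{p-1}{p+1}s,\qquad\eta=s\dot N/N .$$
The formula for $K$ is (2.4).

**Proposition 4.4.**

*(i) For all $s\ge0$ we have $\dot N>0$ and*
$$\frac{p-1}2\Big(1-\frac1{4K}\Big)\le\eta<\frac{p-1}2,\qquad\dot\beta=\frac{1-\eta}N,\qquad\dot\lambda=\frac{2p-4\eta}{p+1}>\frac2{p+1}. \tag{4.5}$$

*(ii) If $\dot\beta>0$, then $Q$ is positive definite on $T$. If $\dot\beta<0$, then $Q|_T$ has exactly one negative eigenvalue and no kernel.*

*(iii) As $s\to\infty$, we have $N\sim C_pK^{(p-1)/2}$, $\eta\to\frac{p-1}2$ and $\dot\lambda\to\frac2{p+1}$.*

*Proof.* (i) The formula for $\dot\beta$ follows from $\beta=s/N$. Differentiating (4.1) and the constraint gives
$$L\dot v=-\dot\lambda v+\dot\beta v^p,\qquad\dot v\in T,\qquad(v^p,\dot v)=\frac{\dot N}{p+1}. \tag{4.6}$$
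Since $\beta\dot N=\eta$, it follows that
$$Q_k(\dot v,\phi)=\Big(1-\eta+\frac{k\eta}{p+1}\Big)\frac{(v^p,\phi)}N\qquad(\phi\in T). \tag{4.7}$$
Take $k=p+1$. Using also (2.3) and (2.5), we get
$$Q_{p+1}(\dot v)=\frac{\dot N}{(p+1)N},\qquad Q_{p+1}(\dot v,\Lambda v)=\frac{p-1}{p+1},\qquad Q_{p+1}(\Lambda v)=2K .$$
The form $Q_{p+1}$ is positive definite on $T$, so Cauchy–Schwarz gives
$$\frac{\dot N}N\ge\frac{(p-1)^2}{2(p+1)K}>0 .$$
Multiplying by $s$ gives the lower bound for $\eta$.

Next take $k=\kappa$ and $\phi=\dot v\neq0$ in (4.7). Proposition 3.2 gives $1-\frac{2\eta}{p-1}>0$, which is the upper bound.

Finally, compute $Q(\dot v,\zeta)$ from (4.6) and from (2.6):
$$-\dot\lambda+\frac{2p}{p+1}(1-\eta)=Q(\dot v,\zeta)=-\frac{2(p-2)\eta}{p+1}. \tag{4.8}$$
This gives the formula for $\dot\lambda$. Its lower bound follows from $\eta<\frac{p-1}2$.

(ii) Let $Y=\{\phi\in T:(v^p,\phi)=0\}$. By Proposition 3.2, $Q$ is positive definite on $Y$. By (4.6), the decomposition $T=Y\oplus\mathbb R\dot v$ is $Q$-orthogonal, and $Q(\dot v)=\dot\beta\dot N/(p+1)$. This proves (ii).

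(iii) The last two limits follow from (4.5). For the first, put $\hat D=D+\frac12\ln K$ on $\Sigma$. This functional is invariant under $w\mapsto\ell w(\ell\,\cdot)$. Scaling to $K=1$ in (4.2) shows that $\hat D\ge-2$.

Let $w_s\in\Sigma$ be the rescaling of the optimizer in (F3) with $K(w_s)=K(v_s)$. Then $\hat D(w_s)$ is independent of $s$. The inequality $F_s(v_s)\le F_s(w_s)$ gives
$$0\le\frac s{p+1}\ln\frac{C_pK^{(p-1)/2}}N\le\frac14\big(\hat D(w_s)-\hat D(v_s)\big)\le C .$$
Divide by $s$ and let $s\to\infty$. ∎

## 5. Prescribed mass and prescribed frequency

### Proof of Theorem 1(b)

By (4.4), the positive solutions of mass $M$ correspond to the roots of
$$\beta(s)=\nu M^{p-2}.$$
For $p\le3$, (4.5) gives $\eta<1$, so $\dot\beta>0$. Also $\beta(0)=0$. By Proposition 4.4(iii), $\beta(s)\to\infty$ if $p<3$, and $\beta(s)\to2/C_3=\|W\|_2^2$ if $p=3$. So there is exactly one root if $M<M_*$, and none otherwise. ∎

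### The curve in Theorem 3

Let $p>3$ and $\nu>0$. By (4.4), the positive solutions are parametrized by $s>0$, with
$$M(s)=(\beta(s)/\nu)^{1/(p-2)}.$$
We have $\beta(0)=0$, and $\beta\asymp s^{(3-p)/2}\to0$ as $s\to\infty$. This proves Theorem 3(a).

The derivative $M'$ has the sign of $\dot\beta$, that is, of $1-\eta$. It is positive for small $s$ because $\eta(0)=0$. The lower bound in (4.5) gives $\eta>1$ when $4K>\frac{p-1}{p-3}$, that is, when $s>s_p$. This proves the sign statements in Theorem 3(b).

### Proof of Theorem 2

Fix $\omega\ge0$. The function $M\mapsto\omega/M-\frac12\ln M$ decreases strictly from $+\infty$ to $-\infty$. So the equation
$$\omega/M-\tfrac12\ln M=\lambda(s)$$
defines a $C^1$ function $M=M_\omega(s)$. Put $\Omega=\omega/M$ and $\nu_\omega(s)=\beta(s)M^{2-p}$.

By (4.4), the positive solutions with parameters $(\omega,\nu)$ correspond bijectively to the roots of $\nu_\omega(s)=\nu$. Clearly $\nu_\omega(0)=0$, and $\nu_\omega(s)>0$ for $s>0$. Since $\dot M/M=-2\dot\lambda/(2\Omega+1)$,
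$$\dot\nu_\omega=\frac{M^{2-p}}N\,J,\qquad J:=1-\eta+\frac{2(p-2)s\dot\lambda}{2\Omega+1}. \tag{5.1}$$

**The spectrum.** By (2.2), the Hessian of the solution with parameter $s$ is equivalent to
$$\hat Q(\phi)=Q(\phi)-\ln M\,(v,\phi)^2 .$$
By (2.6) and (4.6), the decomposition $X_{\rm rad}=Y\oplus\operatorname{span}\{\dot v,\zeta\}$ is $\hat Q$-orthogonal. The form $\hat Q$ is positive definite on $Y$. On the second summand, (2.6), (4.6) and (4.8) give
$$\hat Q(\dot v)=\frac{(1-\eta)\dot N}{(p+1)N},\qquad\hat Q(\dot v,\zeta)=-\frac{2(p-2)\eta}{p+1},\qquad\hat Q(\zeta)=-(2\Omega+1)-\frac{4p(p-2)s}{p+1}.$$
Using $\eta=s\dot N/N$ and the formula for $\dot\lambda$, the determinant of this $2\times2$ matrix is
$$-\frac{(2\Omega+1)\dot N}{(p+1)N}\,J .$$
Together with Lemma 3.3, this shows that the solution is nondegenerate if and only if $J\ne0$, and that its Morse index is one if $J>0$.

**Large $s$.** Let $\omega>0$. Then
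$$\Omega+\tfrac12\ln\Omega=\lambda(s)+\tfrac12\ln\omega. \tag{5.2}$$
Proposition 4.4(iii) gives $\Omega\sim\lambda\sim\frac{2s}{p+1}$ and $\beta\asymp s^{(3-p)/2}$. Therefore
$$\nu_\omega(s)\asymp s^{(p-1)/2}\to\infty,\qquad J\to1-\frac{p-1}2+(p-2)=\frac{p-1}2>0. \tag{5.3}$$
If $\omega=0$ and $2\le p\le3$, then $\nu_0(s)=\beta e^{2(p-2)\lambda}\to\infty$ as well.

**(a)** For $2\le p\le3$, (4.5) and (5.1) give $J>0$ for all $s$. So $\nu_\omega$ is an increasing bijection of $[0,\infty)$. Every solution is nondegenerate with Morse index one.

**(b)** Since $J(0)=1$, and by (5.3), we have $J>0$ outside some interval $[s_1,s_2]\subset(0,\infty)$. The function $\nu_\omega$ is bounded away from $0$ on $[s_1,\infty)$ and is bounded on $[0,s_2]$. Hence each small $\nu$ is attained exactly once, at a point of $[0,s_1)$. Each large $\nu$ is attained exactly once, at a point of $(s_2,\infty)$. The root tends to $0$ as $\nu\to0$ and to $\infty$ as $\nu\to\infty$.

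**(c)** For fixed $s$, (5.2) shows that $\Omega$ increases from $0$ to $\infty$ as $\omega$ does.

If $p>3$, fix $s>s_p$. Then $\eta>1$, so $J<0$ for all large $\omega$.

If $p<2$, fix $s>\frac{p+1}{4(2-p)}$. By (4.5),
$$J\le1-\frac{4(2-p)s}{(p+1)(2\Omega+1)},$$
which is negative for all small $\omega>0$.

In both cases $\nu_\omega$ is strictly decreasing on some interval. It starts at $0$ and tends to $\infty$. So every value in some open interval is attained at least three times.

For the last assertion, suppose that for every $\nu>0$ the positive solution of least action is unique and nondegenerate. Let $\sigma(\nu)$ be its parameter and $c(\nu)$ its action. Nondegeneracy gives $\dot\nu_\omega(\sigma(\nu))\ne0$. So this solution continues to all nearby values of $\nu$, and $c$ is upper semicontinuous.

Let $\nu_n\to\nu>0$. By (5.3), the sequence $\sigma(\nu_n)$ is bounded. Each of its limit points gives a solution at $\nu$ with action at most $c(\nu)$, and therefore equals $\sigma(\nu)$. Thus $\sigma$ is continuous.

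Since $\sigma(0+)=0$ and $\sigma(\infty)=\infty$, the map $\sigma$ is onto $(0,\infty)$. As $\nu_\omega\circ\sigma=\mathrm{id}$, the function $\nu_\omega$ is then injective. This is a contradiction. ∎

## 6. Dynamics

Let $u$ be a positive solution. The objects $L,Q,Q^-,T$ now refer to $u$. For $w\in X_{\mathbb C}$ write $w=w_1+iw_2$ with $w_1,w_2$ real.

**Proposition 6.1.**

*(i) There are solutions with $\psi(0)$ arbitrarily close to $u$ in $X_{\mathbb C}$ such that*
$$\inf_{\alpha,y}\|\psi(t)-e^{i\alpha}u(\cdot-y)\|\to\infty\qquad(t\to\infty).$$

*(ii) If $z$ is radial and $d_u(z)\to0$, then $\inf_\alpha\|z-e^{i\alpha}u\|\to0$.*

*Proof.* (i) For $\xi\ne0$, the function
$$\psi=e^{i(\xi\cdot x-|\xi|^2t+\omega t)}u(x-2\xi t)$$
is a solution, and $\psi(0)\to u$ as $\xi\to0$. Since $u$ is real,
$$|\psi-e^{i\alpha}u(\cdot-y)|\ge|\operatorname{Im}(e^{-i\alpha}\psi)|.$$
On the unit disc centred at $2\xi t$ we have $1+|x|\ge2|\xi|t$. So, for large $t$ and all $\alpha,y$,
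$$\|\psi(t)-e^{i\alpha}u(\cdot-y)\|^2\ge\ln(2|\xi|t)\,\min_{\varphi\in[0,2\pi]}\int_{B_1}u^2\sin^2(\xi\cdot x+\varphi)\,dx .$$
The minimum is positive, which proves (i).

(ii) Suppose that $\|e^{-i\alpha}z(\cdot+y)-u\|\le\varepsilon$. Since $z$ and $u$ are even, $\|u(\cdot-y)-u(\cdot+y)\|_2\le2\varepsilon$. Hence $y\to0$ as $\varepsilon\to0$. The claim follows from the strong continuity of translations. ∎

**Proposition 6.2.** *If $Q$ is positive definite on $T$, then $u$ is stable.*

*Proof.* For $A>0$ put
$$\mathcal L(z)=S(z)-S(u)+A\big(M(z)-M(u)\big)^2 .$$
This functional is $C^2$, conserved, and invariant under phases and translations. Moreover $\mathcal L(u)=0$, $\mathcal L'(u)=0$, and
$$\mathcal L''(u)[w,w]=Q(w_1)+Q^-(w_2)+8A(u,w_1)^2 .$$
By the hypothesis and Lemma 3.3, $Q$ is coercive on $\{u,\partial_1u,\partial_2u\}^\perp$ and $Q^-$ is coercive on $u^\perp$. Split off the component of $w_1$ along $u$ and take $A$ large. Then $\mathcal L''(u)$ is coercive on
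$$Z=\{w:(w_1,\partial_1u)=(w_1,\partial_2u)=(w_2,u)=0\}.$$
Thus $\mathcal L(u+w)\ge c\|w\|^2$ for small $w\in Z$. Also $\mathcal L(u+w)\le C\|w\|^2$ for all small $w$.

For $z$ close to $u$ in $X_{\mathbb C}$, choose $(\alpha,y)$ minimizing $\|z-e^{i\alpha}u(\cdot-y)\|_2$. The minimum exists, and $(e^{i\alpha},y)\to(1,0)$ as $z\to u$. The first-order conditions say that $w=e^{-i\alpha}z(\cdot+y)-u$ belongs to $Z$. Moreover $\|w\|\to0$ as $z\to u$, and $\|w\|\ge d_u(z)$.

By invariance, there is therefore $\varepsilon_0\in(0,\|u\|_2)$ such that
$$c\,d_u(z)^2\le\mathcal L(z)\le C\,d_u(z)^2\qquad\text{whenever }d_u(z)<\varepsilon_0. \tag{6.1}$$

The set $\{d_u<\varepsilon_0\}$ is open, since $d_u$ is an infimum of continuous functions. The set $\{d_u\le\varepsilon\}$ is closed for $\varepsilon<\|u\|_2$. To see this, let $z_n\to z$ with $d_u(z_n)\le\varepsilon$, and choose almost optimal $(\alpha_n,y_n)$. If $|y_n|\to\infty$ along a subsequence, then $z_n(\cdot+y_n)\rightharpoonup0$ in $L^2$, which forces $\varepsilon\ge\|u\|_2$. So $(y_n)$ is bounded, and we can pass to the limit.

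Put $C_1=\sqrt{C/c}\ge1$ and assume $C_1d_u(\psi(0))<\varepsilon_0$. By (6.1) and conservation of $\mathcal L$,
$$\{t:d_u(\psi(t))<\varepsilon_0\}=\{t:d_u(\psi(t))\le C_1d_u(\psi(0))\}.$$
This set contains $0$ and is both open and closed in $I$. So it equals $I$. ∎

**Proposition 6.3.** *Let $p>3$. If $Q|_T$ has exactly one negative eigenvalue and no kernel, then $u$ is unstable.*

*Proof.* Choose $\sigma>0$ and $f\in T$ with $\|f\|_2=1$ and $Q(f,\phi)=-\sigma(f,\phi)$ for all $\phi\in T$. Then $Q$ is coercive on $T\cap f^\perp$.

For small $\tau\ne0$ take
$$\psi(0)=(1-\tau^2/M(u))^{1/2}u+\tau f .$$
Its mass is $M(u)$, and
$$\delta:=S(u)-S(\psi(0))=\tfrac12\sigma\tau^2+o(\tau^2)>0.$$
The solution is radial by uniqueness.

Suppose that $d_u(\psi(t))<\varepsilon$ throughout its forward lifespan. Then it exists for all $t\ge0$. We show that this is impossible if $\varepsilon$ is small, independently of $\tau$. Below, $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in $t$ and $\tau$.

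By Proposition 6.1(ii) we can write $\psi=e^{i\alpha(t)}(u+w)$, with $e^{-i\alpha}\int\psi u>0$ and $\|w\|=o(1)$. The phase $\alpha$ is $C^1$, because $\psi\in C^1(I;X_{\mathbb C}^*)$. The choice of phase and conservation of mass give
$$(w_2,u)=0,\qquad(w_1,u)=-\tfrac12\|w\|_2^2 .$$
Put $a=(w_1,f)$. Conservation of $S$, Taylor's formula and coercivity give
$$-2\delta\ge-\sigma a^2+c\|w-af\|^2-o(\|w\|^2).$$
For small $\varepsilon$, this implies
$$\|w\|\le C|a|,\qquad a^2\ge c'\delta. \tag{6.2}$$

Let $\gamma=\alpha'-\omega$. Equation (1.1) becomes $i\partial_tw=S'(u+w)+\gamma(u+w)$. Its real part is
$$-\partial_tw_2=Lw_1+\gamma(u+w_1)+o(\|w\|)\qquad\text{in }X^* .$$
Pairing with $u$ gives $\gamma=O(\|w\|)$. Pairing with $f$ and using (6.2) then gives
$$\frac d{dt}(w_2,f)=\sigma a+o(|a|).$$
By (6.2), the continuous function $a$ has constant sign and stays away from $0$. So $(w_2,f)$ is unbounded as $t\to\infty$. This contradicts the boundedness of $\|w\|$. ∎

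### Proof of Theorem 1(a) and Theorem 3(b), (c)

Let $u$ correspond to $(s,M)$ in (4.4). By (2.2), the restriction $Q|_T$ for $u$ is equivalent to the one for $v_s$. Propositions 4.4(ii), 6.2 and 6.3 show that $u$ is stable if $\dot\beta(s)>0$, and unstable if $p>3$ and $\dot\beta(s)<0$.

For $p\le3$ we have $\dot\beta>0$ for all $s\ge0$. This proves Theorem 1(a).

For $p>3$, the derivative $M'(s)$ has the sign of $\dot\beta(s)$. Together with Section 5, this proves Theorem 3(b).

At fixed $\omega>0$, the proof of Theorem 2(b) shows that $s\to0$ as $\nu\to0$ and $s\to\infty$ as $\nu\to\infty$. This proves Theorem 3(c). ∎
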